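\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\cores}{cor}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Stable Primes and Towers of Cyclic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient Galois-theoretic condition is given for all iterates of a
rational function over a number field to be irreducible modulo a positive proportion
of the primes. The proportion always exists and is a rational number. It is zero
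whenever the function has a wandering critical point whose multiplicity does not
divide the degree.
\end{abstract}

\section{Introduction}

This paper is concerned with the primes modulo which a rational function stays
irreducible under iteration. Let $K$ be a number field, $f\in K(X)$ of degree $d\ge 2$
and $a\in K$. Write the $n$-th iterate $f^n$ as a quotient $P_n/Q_n$ of coprime binary
forms of degree~$d^n$. By $f^n-a$ we mean the form $P_n-aQ_n$. A prime $\fp$ of~$K$ at
which $f$ has good reduction and $a$ is integral is called {\em stable} for $(f,a)$ if
$f^n-a$ is irreducible modulo~$\fp$ for every~$n$. It is called {\em $C$-stable} if each
$f^n-a$ has at most $C$ irreducible factors modulo~$\fp$, counted with multiplicity.

The problem of determining the size of the set of stable primes was studied by
Jones~\cite{Jones} and is the subject of Question~19.12 in~\cite{Survey}. The set can
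have positive density, but this is expected to be exceptional. Density zero is known
when the Galois groups of the $f^n-a$ are large \cite{Fe,KNR}, and for special shapes
of the derivative \cite{MOS,OST}. The strongest general results are those of
K\"onig. He shows in~\cite{Ko1} that positive density forces all but finitely many
primitive steps in the tower generated by the iterated preimages of~$a$ to have Galois
group inside an affine group $\AGL_1(\ell)$, and he draws unconditional consequences
in~\cite{Ko2}. This condition is not sufficient: it is empty for $d\le 3$.

Our first result gives the exact condition. We write $G_F$ for the absolute Galois group
of~$F$. For a finite extension $F'/F$ and a character $\chi\colon G_{F'}\to\ZZ/\ell$, the
corestriction $\cores_{F'/F}\chi\colon G_F\to\ZZ/\ell$ is the composite of~$\chi$ with
the transfer.

\begin{thm}\label{thm:main}
Let $f\in K(X)$ be of degree $d\ge2$ and $a\in K$. Choose points
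$\alpha_n\in\PP^1(\overline K)$ with $\alpha_0=a$ and $f(\alpha_{n+1})=\alpha_n$.
\begin{enumerate}[(a)]
\item There are a finite Galois extension $M/K$ and a union $\Sigma$ of conjugacy classes
of $\Gal(M/K)$ such that all but finitely many primes with Frobenius in~$\Sigma$ are
stable, and the other stable primes have density~$0$. In particular, the set of stable
primes has a density, and this density is a rational number.
\item The density is positive if and only if there are a finite extension $F/K$ with
$[F(\alpha_n):F]=d^n$ for all~$n$ and a chain of fields $F=F_0\subset F_1\subset\cdots$,
having every $F(\alpha_n)$ as a member, such that:
\begin{enumerate}[(i)]
\item each $F_{i+1}/F_i$ is cyclic of prime degree~$\ell_i$, cut out by a character
$\chi_i\colon G_{F_i}\to\ZZ/\ell_i$;
\item the characters $\psi_i:=\cores_{F_i/F}\chi_i$ form a finite set, and there is
$\sigma\in G_F$ with $\psi_i(\sigma)\ne0$ for all~$i$.
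\end{enumerate}
\end{enumerate}
\end{thm}

The main point is that a single finite extension removes the linear parts of all the
affine groups. One cannot always take $F=K$. For $K=\QQ$, $f=X^3-3X$ and $a=3$, no step
$\QQ(\alpha_{n+1})/\QQ(\alpha_n)$ is Galois, whereas the conditions hold for
$F=\QQ(\sqrt{-3},\sqrt5)$, with every $\psi_i$ equal to the cubic Kummer character of
$(3+\sqrt5)/2$.

A point is {\em wandering} if its forward orbit under~$f$ is infinite, and the
{\em multiplicity} of a point under a map is the local degree of the map there.
K\"onig conjectures that the stable primes of a polynomial with a wandering critical
point have density~$0$ (\cite{Ko2}, Conjecture~1.7). Conditions (i) and~(ii) lead to the
following two unconditional criteria.

\begin{thm}\label{thm:zero}
Let $f=g\circ h\circ k$ with $g,h,k\in K(X)$, where $g$ and $k$ may have degree~$1$.
Let $c\in\PP^1(\overline K)$ have multiplicity $e\ge2$ under~$h$, and suppose that
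$g(h(c))$ is wandering for~$f$. Assume that
\begin{enumerate}[(a)]
\item $e$ does not divide $\deg h$, or
\item $g,h,k$ are polynomials and $e=\deg h$.
\end{enumerate}
Then for every $a\in K$ and every~$C$, the $C$-stable primes of $(f,a)$ have density~$0$.
\end{thm}

Already the case $h=f$ contains Theorems 1.1, 1.2(1) and~1.6 of~\cite{Ko2}. These treat,
for $C=1$, multiplicities with a prime factor not dividing~$d$, unicritical polynomials,
and certain polynomials with an odd multiplicity not dividing~$d$. An example outside
their scope is $X^6+X^5+X^4+1$. We do not prove K\"onig's conjecture in full. The
remaining case is that in which, for every indecomposable factor~$h$, all multiplicities
$e$ as in Theorem~\ref{thm:zero} are proper divisors of $\deg h$. It includes the general
quartic.

Density always means natural density.

The proofs combine a counting argument of K\"onig with Sylow theory, the transfer and
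Chebotarev's density theorem. The classification of finite simple groups is not used.
For Theorem~\ref{thm:zero} we need, as in~\cite{Ko2}, a lemma of Bridy et
al.~\cite{Betal} on prime divisors of orbits.

\section{Proof}

We treat first finite permutation groups, then infinite towers, and finally primes. By a
{\em full cycle} on a finite set we mean a permutation with a single orbit.

\subsection*{Cosets consisting of full cycles}

In this part we study one step of a tower. Let $H\le\Sym(Y)$ be a finite permutation group
containing a full cycle~$s$. Let $Y\to X$ be an $H$-equivariant surjection with fibres of
size $m\ge2$. Put $D:=\#X$ and let $N$ be the kernel of the action of~$H$ on~$X$. For
$W\le H$ and $x\in X$ we write $W_x$ for the stabiliser of~$x$, and $W^x$ for the
permutation group that $W_x$ induces on the fibre over~$x$.

A full cycle $t\in H$ generates its own centraliser in $\Sym(Y)$. Hence
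\begin{equation}\label{eq:cent}
C_N(t)=\langle t\rangle\cap N=\langle t^D\rangle ,
\end{equation}
and $t^D$ acts as an $m$-cycle on each fibre. The following count is the one used in the
proof of Proposition~2.1 of~\cite{Ko2}.

\begin{lem}\label{lem:gap}
The proportion of full cycles in the coset $sN$ is either $1$ or at most $1-1/m$.
\end{lem}

\begin{proof}
The group $N$ acts by conjugation on the full cycles in $sN$. By~\eqref{eq:cent} each
orbit has $\#N/m$ elements. So the proportion is an integer multiple of $1/m$.
\end{proof}

\begin{lem}\label{lem:sylow}
Let $W\le H$ and let $q$ be a prime not dividing~$m$. Suppose that a full cycle $t\in H$
normalises a Sylow $q$-subgroup $Q$ of~$W$. Then $q\nmid\#W^x$ for all $x\in X$.
\end{lem}

\begin{proof}
The powers of $t$ permute the $Q$-orbits on~$Y$ transitively, so these orbits have a
common length. The same holds on~$X$. Therefore, for every~$x$, all orbits of $Q_x$ on the
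fibre over~$x$ have the same length, namely the quotient of these two lengths. It is a
power of~$q$ dividing~$m$, so it equals~$1$. Thus $Q^x=1$ for all~$x$, and the same
follows for every conjugate of~$Q$. A Sylow $q$-subgroup of $W_x$ lies in a conjugate
of~$Q$, and so acts trivially on the fibre over~$x$.
\end{proof}

Part~(a) of the next proposition is due to K\"onig (\cite{Ko1}, Proposition~3.2), and we
include a short proof. Part~(b) allows us to carry information from one step of a tower to
the next.

\begin{prop}\label{prop:step}
Suppose that the groups $H^x$ are primitive and that every element of $sN$ is a full cycle.
\begin{enumerate}[(a)]
\item The number $m$ is a prime~$\ell$, each $N^x$ has order~$\ell$, and $N$ is an
elementary abelian $\ell$-group.
\item Let $W$ be a normal subgroup of~$H$ containing~$N$. Suppose that for every prime~$q$
the element $s$ normalises a Sylow $q$-subgroup of $W/N$. Then for every prime~$q$ it
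normalises a Sylow $q$-subgroup of~$W$, and each $W^x$ has order~$\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $Q$ be a Sylow subgroup of~$N$. Then $sQs^{-1}=vQv^{-1}$ for some $v\in N$, so $Q$
is normalised by the full cycle $v^{-1}s$. By Lemma~\ref{lem:sylow}, every prime factor
of $\#N^x$ divides~$m$.

Assume that $m$ is composite. The primitive group $H^x$ contains an $m$-cycle, so it is
doubly transitive by Schur's theorem (\cite{Wi}, Theorem~25.3). As $N^x$ is normal
in~$H^x$, the stabiliser in $N^x$ of a point of the fibre has orbits of equal length on the
other $m-1$ points. This length divides both $m-1$ and $\#N^x$, so it is~$1$. Hence $N^x$
is the cyclic group of order~$m$ generated by the $m$-cycle induced by~$s^D$. A proper
non-trivial subgroup of it is normal in $H^x$ and intransitive, contradicting primitivity.

So $m=\ell$ is prime. Then $N^x$ is a non-trivial $\ell$-subgroup of $S_\ell$ and has
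order~$\ell$. The last assertion follows because $N$ embeds into $\prod_x N^x$.

(b) Let $\widetilde Q/N$ be a Sylow $q$-subgroup of $W/N$ normalised by~$s$. If $q=\ell$,
then $\widetilde Q$ is a Sylow subgroup of~$W$ as required. Let $q\ne\ell$ and choose a
Sylow $q$-subgroup $R$ of $\widetilde Q$. It is a Sylow subgroup of~$W$, and
$\widetilde Q=NR$. So $sRs^{-1}=vRv^{-1}$ with $v\in N$, and the full cycle $t:=v^{-1}s$
normalises~$R$.

The element $t^D$ lies in~$N$ and normalises~$R$, whence $[t^D,R]\subseteq N\cap R=1$.
By~\eqref{eq:cent} this gives
$$C_N(t)\subseteq C_N(R).$$
Since $N$ is abelian and of order prime to $\#R$, we have $N=C_N(R)\times[N,R]$, and $t$
normalises both factors. It follows that the endomorphism $u\mapsto utu^{-1}t^{-1}$ of
$[N,R]$ is injective, hence surjective. We can therefore write $v=v_0\cdot utu^{-1}t^{-1}$
with $v_0\in C_N(R)$ and $u\in[N,R]$. Then
$$s=vt=u\,(v_0t)\,u^{-1}.$$
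As $v_0t$ normalises~$R$, the element $s$ normalises the Sylow subgroup $uRu^{-1}$.

Lemma~\ref{lem:sylow} now shows that $W^x$ is an $\ell$-subgroup of~$S_\ell$. It
contains~$N^x$, so its order is~$\ell$.
\end{proof}

\subsection*{Towers with many full cycles}

Let $G$ be a profinite group with Haar probability measure~$\mu$. A {\em tower} is a
sequence $X_0\leftarrow X_1\leftarrow\cdots$ of finite sets with continuous $G$-action
and equivariant surjections, such that $\#X_i\to\infty$ and all fibres have at most $d$
elements. Let $U_i$ be the kernel of the action on~$X_i$, and let $\Omega_i$ be the set of
elements of~$G$ acting as a full cycle on~$X_i$. The $\Omega_i$ are open, closed and
decreasing. The elements of $\Omega:=\bigcap_i\Omega_i$ are called {\em odometers}.

If $\Omega\ne\emptyset$, then $G$ is transitive on each~$X_i$. By inserting intermediate
$G$-sets and deleting repetitions we can then arrange that the stabiliser of each
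$x\in X_i$ acts primitively on the fibre over~$x$ in $X_{i+1}$, and that this fibre has at
least two elements. This does not change~$\Omega$. We call such a tower {\em refined}.

\begin{prop}\label{prop:cyclic}
Suppose that the tower is refined and that $\mu(\Omega)>0$. Then there is $j_0$ such that
for all $i\ge j\ge j_0$ and $x\in X_i$, the fibre over~$x$ in $X_{i+1}$ has prime
size~$\ell_i$, and the stabiliser of $x$ in $U_j$ acts on it as a cyclic group of
order~$\ell_i$.
\end{prop}

\begin{proof}
Let $B_i$ be the set of $\sigma\in\Omega_i$ with $\sigma U_i\not\subseteq\Omega_{i+1}$. By
Lemma~\ref{lem:gap}, a proportion of at least $1/d$ of each such coset $\sigma U_i$ lies
outside $\Omega_{i+1}$. Hence
$$\sum_{i\ge0}\mu(B_i)\le d\sum_{i\ge0}\mu(\Omega_i\setminus\Omega_{i+1})\le d.$$
Choose $j_0$ with $\sum_{i\ge j_0}\mu(B_i)<\mu(\Omega)$. Then there is an odometer $\sigma$
such that $\sigma U_i\subseteq\Omega_{i+1}$ for all $i\ge j_0$.

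Fix $j\ge j_0$. We show by induction on $i\ge j$ that $\sigma$ normalises a Sylow
$q$-subgroup of $U_j/U_i$ for every prime~$q$. For $i=j$ the group is trivial. The step
from $i$ to $i+1$ is Proposition~\ref{prop:step}, applied to $X_{i+1}\to X_i$ with
$$H=G/U_{i+1},\qquad N=U_i/U_{i+1},\qquad W=U_j/U_{i+1},\qquad s=\sigma U_{i+1}.$$
The same application yields the assertion about the fibres over~$X_i$.
\end{proof}

In a cyclic step, the full cycles are detected by a character. Let $A$ be a profinite
group, $B$ an open subgroup of index~$D$, and $\chi\colon B\to\ZZ/\ell$ a surjective
character with kernel~$B'$, where $\ell$ is prime. If $\tau\in A$ is a full cycle on $A/B$,
then its transfer to~$B$ is the class of $\tau^D$, so that
$(\cores\chi)(\tau)=\chi(\tau^D)$. For such~$\tau$ we obtain
\begin{equation}\label{eq:transfer}
\tau\text{ is a full cycle on }A/B'\quad\Longleftrightarrow\quad(\cores\chi)(\tau)\ne0 .
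\end{equation}

In the situation of Proposition~\ref{prop:cyclic}, fix $j\ge j_0$, an element
$\sigma\in\Omega_j$ and a compatible sequence of points $x_i\in X_i$. Put
$A:=\langle\sigma\rangle U_j$. The cyclic group $A/U_j$ acts regularly on~$X_j$, so for
$i\ge j$ the stabiliser $A_{x_i}$ lies in~$U_j$. By Proposition~\ref{prop:cyclic} the group
$U_j$ is transitive on each fibre of $X_i\to X_j$. Hence $A$ is transitive on~$X_i$.
Moreover, $A_{x_{i+1}}$ is the kernel of a surjective character
$\chi_i\colon A_{x_i}\to\ZZ/\ell_i$. We define
\begin{equation}\label{eq:psi}
\psi_i:=\cores\chi_i\colon A\to\ZZ/\ell_i\qquad(i\ge j).
\end{equation}

\begin{prop}\label{prop:finite}
If the characters~\eqref{eq:psi} form a finite set, then $\Omega\cap\sigma U_j$ is open and
closed. Otherwise it has measure~$0$.
\end{prop}

\begin{proof}
By~\eqref{eq:transfer} and induction,
$$\Omega\cap\sigma U_j=\{\tau\in\sigma U_j\;|\;\psi_i(\tau)\ne0\text{ for all }i\ge j\}.$$
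This proves the first claim. Suppose that there are infinitely many distinct~$\psi_i$.
As $\ell_i\le d$, infinitely many of them have values in the same group $\ZZ/\ell$. Since
$A/U_j$ is finite, their restrictions to $U_j$ span an infinite-dimensional vector space
over $\ZZ/\ell$. Any $r$ linearly independent ones define a surjection
$U_j\to(\ZZ/\ell)^r$. So $\mu(\Omega\cap\sigma U_j)\le(1-1/\ell)^r$ for every~$r$.
\end{proof}

\begin{cor}\label{cor:open}
For every tower, the interior $\Omega^\circ$ of~$\Omega$ is closed, and
$\mu(\Omega\setminus\Omega^\circ)=0$.
\end{cor}

\begin{proof}
If $\mu(\Omega)=0$, then $\Omega^\circ$ is empty. Otherwise refine the tower and apply
Proposition~\ref{prop:finite} to each of the finitely many cosets of $U_{j_0}$ contained
in~$\Omega_{j_0}$.
\end{proof}

\subsection*{Density of stable primes}

We now take $G=G_K$, acting on the iterated preimages of~$a$. In general infinitely many
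primes ramify in this tower, and we have to check that they do not lower the density.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $f^n-a$ is reducible over~$K$, there are no stable primes and no field~$F$ as
in~(b), so the theorem holds. Assume that all $f^n-a$ are irreducible. The sets $f^{-n}(a)$
then have $d^n$ elements and form a tower.

(a) The set $\Omega^\circ$ is open, closed and invariant under conjugation. It is thus the
preimage of a union $\Sigma$ of conjugacy classes in a finite quotient $\Gal(M/K)$. For
fixed~$n$, all but finitely many stable primes have Frobenius in~$\Omega_n$. By
Chebotarev's density theorem, the stable primes with Frobenius outside~$\Sigma$ have upper
density at most $\mu(\Omega_n\setminus\Omega^\circ)$. This tends to~$0$ by
Corollary~\ref{cor:open}.

Fix $n_1$ with $d^{n_1}>2d-2$. Let $\fp$ be unramified in~$M$ with Frobenius in~$\Sigma$.
Discarding finitely many primes, we may assume that $a$ is integral at~$\fp$, that $f$ has
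good and separable reduction~$\bar f$, and that the points of $f^{-n_1}(a)$ have distinct
reductions. A Frobenius element $\phi\in G_K$ at~$\fp$ is an odometer. So every point of
$\bar f^{-n_1}(\bar a)$ has degree $d^{n_1}$ over the residue field, and every point of
$\bar f^{-n}(\bar a)$ with $n\ge n_1$ has at least this degree. None of them is critical,
because $\bar f$ has at most $2d-2$ critical points. Hence $\bar f^{-n}(\bar a)$ has $d^n$
elements for every~$n$. As $\phi$ permutes them cyclically, $\fp$ is stable.

(b) By the proof of~(a), the density equals $\mu(\Omega)$. If (i) and~(ii) hold, then the
elements of $G_F$ on which no $\psi_i$ vanishes form a non-empty open subset of~$G_K$.
By~\eqref{eq:transfer} they are odometers, so $\mu(\Omega)>0$.

Conversely, let $\mu(\Omega)>0$. Refine the tower, let $(x_i)$ be the compatible sequence
determined by $(\alpha_n)$, and take $j=j_0$. Choose $\sigma\in\Omega$ with
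$\mu(\Omega\cap\sigma U_j)>0$, and let $F$ be the fixed field of
$A=\langle\sigma\rangle U_j$. As $A$ is transitive on each~$X_i$, we have
$[F(\alpha_n):F]=d^n$. The fixed fields of the groups $A_{x_i}$ form a chain containing all
$F(\alpha_n)$. From the index $j$ on, its steps are cyclic of prime degree, and they give
only finitely many characters $\psi_i$ by Proposition~\ref{prop:finite}. The fixed field
of $A_{x_j}=U_j$ is cyclic over~$F$, so the initial part of the chain can be subdivided
into finitely many cyclic steps of prime degree. Since $\sigma$ is an odometer,
\eqref{eq:transfer} shows that none of the resulting corestrictions vanishes at~$\sigma$.
\end{proof}

\subsection*{End of the proof}

It remains to play off ramification against Propositions~\ref{prop:cyclic}
and~\ref{prop:finite}. A point is {\em postcritical} if it is the image of a critical point
under some $f^n$ with $n\ge1$. The ramification comes from the following result, which
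rests on a theorem of Darmon and Granville. Its use for stable primes was introduced
in~\cite{Ko2}.

\begin{lem}[\cite{Betal}, Lemma~12]\label{lem:primes}
Let $L$ be a number field and $f\in L(X)$ of degree at least~$2$. Let $w\in L$ be wandering
and let $\alpha\in L$ not be postcritical. For every prime number~$\ell$ and every finite
set $S$ of primes of~$L$ there are $n\ge1$ and $\fp\notin S$ such that
$v_\fp(f^n(w)-\alpha)$ is positive and not divisible by~$\ell$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Put $z:=h(c)$ and $w:=g(z)$. In case~(b) the point $c$ is finite, because $w$ wanders. So
$h=u(X-c)^e+z$ with $u,c,z\in K$. We choose a prime $\ell\mid e$, absorb $(X-c)^{e/\ell}$
into~$k$, and thereby assume in this case that $h=uX^\ell+z$.

Suppose that the $C$-stable primes have positive upper density. Then each $f^n-a$ has at
most $C$ irreducible factors over~$K$. In particular $a$ is not periodic, for if
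$f^p(a)=a$, then $f^{np}-a$ has at least $n+1$ factors. The sets $f^{-n}(a)$ are therefore
pairwise disjoint, and only finitely many of them contain critical points. So for large~$n$
no point of $f^{-n}(a)$ is postcritical.

By Chebotarev's density theorem, the elements of $G_K$ having at most $C$ cycles on every
$f^{-n}(a)$ form a set of positive measure. For each of them the number of cycles is
non-decreasing in~$n$, hence eventually constant. By countable additivity there are a
large~$r$ and a non-empty subset $Y\subseteq f^{-r}(a)$, without postcritical points, with
the following property: for the stabiliser $G\le G_K$ of~$Y$, the odometers of the tower
$(f^{-n}(Y))_{n\ge0}$ have positive measure.

Insert the sets $g^{-1}(f^{-n}(Y))$ and $h^{-1}(g^{-1}(f^{-n}(Y)))$ into this tower, and
refine it to a tower $(X_i)$. Choose $j\ge j_0$ such that $X_j=f^{-m}(Y)$ for some
$m\ge1$, and let $L$ be the fixed field of~$U_j$. The points of $X_j$ are $L$-rational and
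not postcritical. Choose $\sigma\in\Omega_j$ with $\mu(\Omega\cap\sigma U_j)>0$. By
Proposition~\ref{prop:finite} the characters~\eqref{eq:psi} form a finite set. Fix
$\alpha\in X_j$.

(a) Let $\beta\in g^{-1}(f^{-n}(\alpha))$ and $h(\gamma)=\beta$. By
Proposition~\ref{prop:cyclic}, the extension $L(\gamma)/L(\beta)$ is a succession of Galois
extensions of total degree dividing $\deg h$. This remains true when $L$ is enlarged, and
it implies that
\begin{equation}\label{eq:ram}
\text{every ramification index in $L(\gamma)/L(\beta)$ divides $\deg h$.}
\end{equation}
After enlarging~$L$ and conjugating $f,g,h,k$ by one M\"obius transformation over~$L$, we
may assume that $\alpha,w,z,c\in L$. Let $S$ be a finite set of primes of~$L$ outside which
these four numbers are integral, $f,g,h$ have good reduction, and the coefficient of
$(X-c)^e$ in the Taylor series of~$h$ at~$c$ is a unit. As $e\nmid\deg h$, there is a prime
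power $\ell^b$ dividing~$e$ but not $\deg h$. Take $n$ and $\fp$ from
Lemma~\ref{lem:primes} and embed $\overline K$ into $\overline{L_\fp}$.

The Taylor series of $f^n(g(z+T))-\alpha$ lies in $\cO_\fp[[T]]$, is non-zero
modulo~$\fp$, and has constant term $f^n(w)-\alpha$. By the Weierstrass preparation theorem
it is a unit times a distinguished polynomial. Some monic irreducible factor of this
polynomial has a constant term of valuation prime to~$\ell$. Let $\beta-z$ be one of its
roots. Then $f^n(g(\beta))=\alpha$. The normalised valuation of $\beta-z$ in
$L_\fp(\beta)$ is positive and divides the valuation of its norm to~$L_\fp$, so it is prime
to~$\ell$.

By the choice of~$S$, the series $h(c+T)-z$ is $T^e$ times a unit of $\cO_\fp[[T]]$. Hence
there is $\gamma$ with $h(\gamma)=\beta$ and $e\cdot v_\fp(\gamma-c)=v_\fp(\beta-z)$. The
ramification index of $L_\fp(\gamma)/L_\fp(\beta)$ is thus divisible by~$\ell^b$,
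contradicting~\eqref{eq:ram}.

(b) As $m\ge1$, the field $L$ contains a complete fibre of $h=uX^\ell+z$ consisting of
$\ell$ points. So it contains the $\ell$-th roots of unity. Let $S$ be a finite set of
primes of~$L$ that contains those above~$\ell$ and those ramified in one of the finitely
many characters $\psi_i|_{U_j}$. Enlarge $S$ so that, outside~$S$, the coefficients of $f$
and~$g$ and the points $z$ and $\alpha'\in X_j$ are integral, and so that $u$, the leading
coefficients of $f$ and~$g$, and the differences of distinct points of $X_j$ are units.
Take $n$ and $\fp$ from Lemma~\ref{lem:primes}. Let $i\ge j$ be the index for which
$X_{i+1}\to X_i$ is the map $h$ over $g^{-1}(f^{-n}(X_j))$.

For each $\alpha'\in X_j$ choose $\beta_{\alpha'}\in X_i$ above~$\alpha'$. The group $U_j$
is transitive on the points of $X_i$ above~$\alpha'$, so these are the conjugates of
$\beta_{\alpha'}$ over~$L$. Therefore the norm of $(\beta_{\alpha'}-z)/u$ from
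$L(\beta_{\alpha'})$ to~$L$ is an $S$-unit times $f^n(w)-\alpha'$.

By the double coset formula,
$$\psi_i|_{U_j}=\sum_{\alpha'\in X_j}\cores_{L(\beta_{\alpha'})/L}\chi_{\alpha'},$$
where $\chi_{\alpha'}$ is a conjugate of~$\chi_i$. It cuts out the extension of
$L(\beta_{\alpha'})$ generated by an $\ell$-th root of $(\beta_{\alpha'}-z)/u$. Under
Kummer theory corestriction corresponds to the norm. So $\psi_i|_{U_j}$ is the Kummer
character of an $S$-unit times
$$\prod_{\alpha'\in X_j}\big(f^n(w)-\alpha'\big)^{\nu_{\alpha'}},$$
with all exponents $\nu_{\alpha'}$ prime to~$\ell$. Since $f^n(w)\equiv\alpha\pmod\fp$, the
factors with $\alpha'\ne\alpha$ are units at~$\fp$. The valuation of the product at~$\fp$
is thus prime to~$\ell$, and $\psi_i|_{U_j}$ is ramified at~$\fp$. This contradicts
$\fp\notin S$.
\end{proof}

\end{document}
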